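\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\cH{\mathcal H}
\def\cE{\mathcal E}
\def\cJ{\mathcal J}
\def\cS{\mathcal S}
\def\cF{\mathcal F}
\def\cP{\mathcal P}
\def\cX{\mathcal X}
\def\cL{\mathcal L}
\def\cB{\mathcal B}
\def\fk{\mathfrak k}
\def\ft{\mathfrak t}
\def\om{\omega}
\def\ep{\varepsilon}
\def\uS{\underline S}
\def\hE{\widehat E}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

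\begin{document}

\title[Properness of the modified K-energy and deformations]{Properness of the modified K-energy on deformations of extremal K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact extremal K\"ahler manifold, and let $X'$ be a small deformation to which the K\"ahler class and the symmetry generated by the extremal vector field extend. In the polarized case, and under a further hypothesis on $X'$, Clarke and Tipler proved that the modified K-energy of $X'$ is bounded from below. Without these two assumptions, we determine its excess over its infimum up to multiplicative constants. In particular it is proper, uniformly in $X'$, modulo a finite dimensional totally geodesic family of metrics, even when $X'$ has no extremal metric. Conversely, properness modulo a family of bounded geometry forces the existence of a smooth extremal degeneration. As an application, every normal equivariant test configuration of $X'$ with vanishing relative Donaldson--Futaki invariant is smooth.
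\end{abstract}

\maketitle

\section{Introduction}

Calabi's extremal metrics are the minimizers of the modified K-energy of a K\"ahler class. They exist exactly when this functional is proper modulo automorphisms. For constant scalar curvature K\"ahler (CSCK) metrics this is due to Berman--Darvas--Lu and Chen--Cheng \cite{bdl2,cc}, following Darvas--Rubinstein \cite{dr}, and the extremal case is due to He \cite{he}. In the presence of holomorphic vector fields, an arbitrarily small deformation of the complex structure can destroy the extremal metric, and properness is then lost as well.

A lower bound survives. For polarized CSCK manifolds this follows from work of Sz\'ekelyhidi, Chen and Tosatti \cite{sz,ch4,to}. Clarke and Tipler \cite{ct} treated a polarized deformation $(X_t,L_t)$ of an extremal manifold $(X_{t_0},L_{t_0})$ that is invariant under a compact group. They showed that the modified K-energy of a nearby fibre $X_t$ is bounded from below if the Lie algebra of the group contains the extremal vector fields of both $X_{t_0}$ and $X_t$. The question of which fibres carry canonical metrics has been studied in \cite{br,rt,cs,dn,or,st,de}. Tian and Zhang \cite{tz} recently showed that K-semistability alone does not imply a lower bound. On a nearby fibre with no extremal metric, we are not aware of any growth estimate for the K-energy.

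In this paper we find the true size of the modified K-energy on all nearby fibres. Let $T$ be a compact torus of hamiltonian isometries, possibly trivial. We write $\cH^T$ for the space of normalized $T$-invariant K\"ahler potentials, $d_1$ for Darvas' distance, $E^T$ for the modified K-energy, $\mu_\phi$ for the normalized volume form of $\om_\phi$, and $\Ent(\nu|\mu)=\int\log(d\nu/d\mu)\,d\nu$. A \emph{smooth extremal degeneration} is the central fibre of a smooth $T$-invariant test configuration, endowed with an extremal metric whose extremal vector field lies in $\ft=\mathrm{Lie}(T)$. A set of metrics has \emph{bounded geometry} if it is precompact in $C^\infty$ modulo diffeomorphisms. The precise definitions are in Sections \ref{sec:ext} and \ref{sec:def}.

\begin{theointro}\label{thm:A}
Let $(X,\om)$ be a compact extremal K\"ahler manifold, and let $T$ be a torus of hamiltonian isometries whose Lie algebra contains the extremal vector field. Let $(X_t,\om_t)_{t\in\cB}$ be a $T$-invariant deformation of $(X,\om)=(X_{t_0},\om_{t_0})$. There are $\delta,C>0$ such that the following holds on $X_t$ for all $t$ near $t_0$.
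\begin{enumerate}
\item $E^T$ is bounded from below, and $\inf E^T\to0$ as $t\to t_0$. If $G^m_t\supset T$ is a maximal compact subgroup of the reduced automorphism group of $X_t$, then its extremal vector field lies in $\ft$, and $E^{G^m_t}$ is a restriction of $E^T$.
\item There is a finite dimensional, geodesically convex set $\cS_t\subset\cH^T$ of bounded geometry, on which $E^T\le C$, such that
$$E^T(\phi)\ge\delta\,d_1(\phi,\cS_t)-C\qquad\text{for all }\phi\in\cH^T.$$
\item There are a smooth extremal degeneration $(X_\infty,J_\infty,\om_\infty)$ of $X_t$ and a finite dimensional family $\cF_t$ of $T$-equivariant diffeomorphisms $X_\infty\to X_t$ with the following property. For $k\ge0$ put
$$\Delta_k(\phi)=\inf_{f\in\cF_t}\Big(\|f^*J_t-J_\infty\|^2_{C^k}+\Ent(f^*\mu_\phi\,|\,\mu_\infty)\Big).$$
Then there are $c_k>0$, independent of $t$, and $C_t>0$ such that
$$c_k\,\Delta_k(\phi)\le E^T(\phi)-\inf E^T\le C_t\,\Delta_k(\phi)\qquad\text{for all }\phi\in\cH^T.$$
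\end{enumerate}
\end{theointro}

Take for $T$ the closure of the flow of the extremal vector field. Then (1) is the theorem of \cite{ct}, with no polarization and no hypothesis on $X_t$. Given the convexity theorem of Berman and Berndtsson \cite{bb}, the mere existence of a lower bound is within reach of earlier methods, and the existence of $X_\infty$ goes back to \cite{sz,br,rt}. The main new statements are the inequalities in (2) and (3). By (3), every minimizing sequence converges to $X_\infty$ modulo diffeomorphisms, at a rate controlled by its energy: the complex structures converge smoothly and the volume forms converge in entropy. Theorem \ref{thm:main} is a version of (3) in which both constants are uniform.

\begin{remark}
The hypothesis on the extremal vector field of $X$ cannot be dropped. Let $p$ be a point on a curve of genus at least two. The surface $\P(\mathcal O(p)\oplus\mathcal O)$ is extremal for polarizations with small fibres \cite{tf}. It deforms to $\P(F)$, where $0\to\mathcal O(p)\to F\to\mathcal O\to0$ does not split. No nontrivial torus acts on $\P(F)$, so its modified K-energy is the usual one. This is unbounded from below because $\P(F)$ is K-unstable \cite{roth}.
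\end{remark}

Part (2) has a converse. Together they give a semistable counterpart of the properness theorem.

\begin{theointro}\label{thm:B}
Let $(X,\om)$ be any compact K\"ahler manifold and $T$ a torus of hamiltonian isometries. The following are equivalent.
\begin{itemize}
\item[(i)] $(X,[\om])$ has a smooth extremal degeneration.
\item[(ii)] $E^T\ge\delta\,d_1(\cdot,\cS)-C$ for some $\delta,C>0$ and some $\cS\subset\cH^T$ of bounded geometry.
\item[(iii)] $E^T$ is bounded from below, and some minimizing sequence stays at bounded $d_1$-distance from a set of bounded geometry.
\end{itemize}
\end{theointro}

We can then list all the directions in which the K-energy fails to grow.

\begin{theointro}\label{thm:C}
Suppose that the conditions of Theorem \ref{thm:B} hold.
\begin{enumerate}
\item There is a family of smooth geodesic rays in $\cH^T$, parametrized by a finite dimensional cone, with the following property. $E^T$ is bounded along each of them, and every $T$-invariant finite energy ray along which $E^T$ is bounded stays at bounded distance from one of them.
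\item If $[\om]=c_1(L)$, every normal ample $T$-equivariant test configuration for $(X,L)$ with vanishing relative Donaldson--Futaki invariant has smooth central fibre. All these central fibres have a common smooth extremal degeneration.
\end{enumerate}
\end{theointro}

The closest precedents for (2) are the uniqueness of smooth CSCK degenerations, due to Chen and Sun \cite{cs}, and the uniqueness of K-polystable degenerations of Fano varieties, due to Li, Wang and Xu \cite{lwx}. Here smoothness is a conclusion and the polarization is arbitrary.

As in \cite{to,ct}, the proof of Theorem \ref{thm:A} combines a Kuranishi slice with a convexity inequality. Those papers use a single test configuration, whereas we use the whole orbit of $X_t$ in the slice. This orbit gives the set $\cS_t$, on which $E^T$ is a Kempf--Ness function. The main step is a rescaling argument which shows that, transversally to $\cS_t$, the K-energy controls the entropy. Convexity then makes the estimate global.

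\subsection{Plan of the paper}
Section \ref{sec:ext} fixes conventions and states the results that we quote. Section \ref{sec:ineq} contains inequalities on $\cH^T$, and Section \ref{sec:def} the finite dimensional reduction. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:proof}. In Section \ref{sec:app} we prove Theorem \ref{thm:C} and work out an example.

\section{Extremal metrics}\label{sec:ext}

\subsection{Modified K-energy}
Let $X=(M,J)$ be a compact connected complex manifold of dimension $n$ with a K\"ahler form $\om$, and let $T$ be a torus of hamiltonian isometries. Set $d^cu=-\frac12du\circ J$, so that $dd^c=i\partial\bar\partial$, and
$$\om_\phi=\om+dd^c\phi,\qquad \mu_\phi=\om_\phi^n\big/{\textstyle\int}\om^n,\qquad\mu=\mu_0,\qquad S(\om)=\tr_\om\Ric(\om).$$
The mean of $S$ is $\uS$. For a hamiltonian vector field $a$, let $h_a$ be the function of mean zero with $dh_a=2\iota_a\om$. Then $\iota_{Ja}\om=d^ch_a$.

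Let $\cH^T$ be the space of smooth $T$-invariant K\"ahler potentials with vanishing Monge--Amp\`ere energy. We identify it with the set of invariant K\"ahler forms in $[\om]$, and we normalize potentials tacitly. Define $\xi\in\ft$ by requiring that $h_\xi$ be the $L^2$-projection of $S(\om)$ on $\{h_a:a\in\ft\}$. This vector does not depend on the invariant metric in the class \cite{fm}. Its hamiltonian for $\om_\phi$ is $\theta_\phi=h_\xi+d\phi(J\xi)$, and the range of $\theta_\phi$ does not depend on $\phi$.

\begin{definition}
The reduced scalar curvature is $S^T(\phi)=S(\om_\phi)-\uS-\theta_\phi$. The modified K-energy is given by $E^T(0)=0$ and $dE^T_\phi(v)=-\int v\,S^T(\phi)\,d\mu_\phi$.
\end{definition}

Thus $S^T(\phi)=0$ if and only if $\om_\phi$ is extremal with extremal vector field in $\ft$. The same definitions apply to any compact connected group of hamiltonian isometries. If $S^T(0)=0$, the linearization of $S^T$ at $0$ is $-\mathbb L$, where $\mathbb L$ is the Lichnerowicz operator on $T$-invariant functions. It is self-adjoint and elliptic, and its kernel consists of the $T$-invariant Killing potentials.

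\subsection{Geodesics}
Put $I(\phi,\psi)=\int(\phi-\psi)(d\mu_\psi-d\mu_\phi)$. For normalized potentials one has $0\le\int(\phi-\psi)d\mu_\psi\le I(\phi,\psi)$. Moreover $I(\phi,\psi)\le C_n(I(\phi,\chi)+I(\chi,\psi))$ by \cite{bbegz}. We use the following facts.

\smallskip
(F1) \cite{ch1,da,bdl1} Any two points of the $d_1$-completion $\cE^T$ of $\cH^T$ are joined by a finite energy geodesic, and the distance between two such geodesics is convex. For $\phi,\psi\in\cH^T$, the initial velocity $v$ of the geodesic from $\psi$ to $\phi$ satisfies
$$v\le\phi-\psi,\qquad\int v\,d\mu_\psi=0,\qquad\int|v|\,d\mu_\psi=d_1(\phi,\psi).$$
Also $\int|\phi-\psi|(d\mu_\phi+d\mu_\psi)\le C_n\,d_1(\phi,\psi)$.

\smallskip
(F2) \cite{bb,bdl1,he,la} $E^T$ extends to $\cE^T$ and is convex along geodesics. Each $\chi\in\cE^T$ is a $d_1$-limit of potentials $\chi_j\in\cH^T$ with $E^T(\chi_j)\to E^T(\chi)$. With $v$ as in (F1),
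$$E^T(\phi)\ge E^T(\psi)-\int v\,S^T(\psi)\,d\mu_\psi .$$

\smallskip
(F3) \cite{cc,he} Let $N(\phi)=-\int\phi\,d\mu_\phi$ for $\phi\in\cH^T$, so that $\frac1{n+1}I(\phi,0)\le N(\phi)\le I(\phi,0)$. If $E^T$ is bounded from below and $0<\ep\le1$, then $E^T+\ep N$ has a minimizer $\phi\in\cH^T$, which solves
$$S^T(\phi)=\ep(\tr_{\om_\phi}\om-n).$$
An upper bound on $\Ent(\mu_\phi|\mu)$ gives bounds on all $C^k$ norms of $\phi$ and a positive lower bound on $\om_\phi$, independently of $\ep$. The background $(J,\om)$ enters these estimates through curvature bounds, the Sobolev constant, the constants of \eqref{eq:tian} below, and local elliptic estimates. They are therefore uniform on $C^\infty$-compact sets of backgrounds.

\smallskip
Fact (F3) is needed only for the implication (iii)$\Rightarrow$(i) of Theorem \ref{thm:B}.

\subsection{The moment map}
Let $\cJ^T$ be the space of $T$-invariant almost complex structures compatible with $\om$, with the $C^\infty$ topology and the complex structure $\dot J\mapsto J\dot J$. Symplectomorphisms commuting with $T$ act on it by push-forward. Define $S^T(J)$ using the hermitian scalar curvature. By Fujiki and Donaldson \cite{fu,do}, there is a K\"ahler form $\Omega$ on $\cJ^T$ such that, for every $T$-invariant hamiltonian field $a$,
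\begin{equation}\label{eq:moment}
\nu_a(J)=-\int h_a\,S^T(J)\,d\mu\qquad\text{satisfies}\qquad d\nu_a=2\iota_a\Omega .
\end{equation}
The vector $\xi$ does not depend on $J\in\cJ^T$, since $T$ acts trivially on $\cJ^T$.

\begin{definition}
A set $\cS\subset\cH^T$ has \emph{bounded geometry} if there is a compact set $\mathcal C\subset\cJ^T$ such that each $(X,\om_\psi)$, $\psi\in\cS$, is $T$-equivariantly isomorphic to $(M,J',\om)$ for some $J'\in\mathcal C$.
\end{definition}

\section{Convexity and entropy inequalities on $\cH^T$}\label{sec:ineq}

The first inequality below is a form of Chen's inequality \cite{ch3}. The second has an error of third order when $\phi$ and $\psi$ are both close to an extremal metric.

\begin{proposition}\label{prop:convex}
For $\phi,\psi\in\cH^T$,
\begin{align}
E^T(\phi)&\ge E^T(\psi)-\|S^T(\psi)\|_\infty\,d_1(\phi,\psi),\label{eq:chen}\\
E^T(\phi)&\ge E^T(\psi)-\int(\phi-\psi)S^T(\psi)\,d\mu_\psi-\|S^T(\psi)\|_\infty\,I(\phi,\psi).\label{eq:tangent}
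\end{align}
\end{proposition}

\begin{proof}
Both follow from (F1) and (F2). For the second, note that $\phi-\psi-v$ is nonnegative and that its $\mu_\psi$-integral is at most $I(\phi,\psi)$.
\end{proof}

Fix $q=2+1/n$. The embedding $W^{1,2}(M)\subset L^q(M)$ is compact.

\begin{proposition}\label{prop:ent}
For $\phi\in\cH^T$ write $\bar\phi=\phi-\int\phi\,d\mu$, $I=I(\phi,0)$ and $H=\Ent(\mu_\phi|\mu)$. The following estimates hold uniformly when $(J,\om)$ ranges over a $C^\infty$-compact set of $T$-invariant K\"ahler structures.
\begin{itemize}
\item[(a)] $\|\bar\phi\|^2_{W^{1,2}}\le CI$, and $C^{-1}I\le d_1(\phi,0)\le C(I+I^{1/2})$.
\item[(b)] $|E^T(\phi)-H+\int\bar\phi\,S^T(0)\,d\mu|\le CI$, and $|E^T(\phi)-H|\le C\,d_1(\phi,0)$.
\item[(c)] $I\le CH$.
\item[(d)] If $I\le1$, then $I\le\ep H+C_\ep\|\bar\phi\|^2_{L^q}$ for every $\ep>0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $V_0=\int\om^n$. Then
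\begin{equation}\label{eq:I}
V_0\,I=\sum_{j=0}^{n-1}\int d\phi\wedge d^c\phi\wedge\om^j\wedge\om_\phi^{n-1-j}.
\end{equation}
With the Poincar\'e inequality this gives the first part of (a). By (F1), $I\le C_nd_1$ and $d_1=2\int v^+d\mu\le2\int|\phi|\,d\mu\le2\|\bar\phi\|_{L^1}+2I$. This proves (a).

For (b), put $\om_\tau=\om_{\tau\phi}$. The derivative of $E^T-\Ent(\cdot|\mu)$ along this path is
$$A(\tau)=\int\phi\,\big(\uS+\theta_{\tau\phi}-\tr_{\om_\tau}\Ric(\om)\big)\,d\mu_{\tau\phi}.$$
Thus $A(0)=-\int\bar\phi\,S^T(0)\,d\mu$. Integration by parts, using $d\theta_{\tau\phi}=2\iota_\xi\om_\tau$, gives
$$V_0A'(\tau)=n\int d\phi\wedge d^c\phi\wedge\Big((n-1)\Ric(\om)\wedge\om_\tau^{n-2}-(\uS+\theta_{\tau\phi})\,\om_\tau^{n-1}\Big).$$
Hence $|A'|\le CI$ by \eqref{eq:I}, which is the first part of (b). The second follows from it and (F1).

By Tian \cite{ti}, there are $\kappa,C>0$ such that
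\begin{equation}\label{eq:tian}
\int e^{-\kappa(\chi-\sup\chi)}d\mu\le C\qquad\text{for every $\om$-psh function }\chi .
\end{equation}
The proof uses only a bound on the Green function and a finite cover by holomorphic charts, so the constants are uniform on compact sets of K\"ahler structures. In particular $0\le\sup\bar\phi\le C$ and $\int e^{\kappa|\bar\phi|}d\mu\le C$.

Let $F=d\mu_\phi/d\mu$ and $p>0$. We integrate Young's inequality
$$w(F-1)\le(F\log F-F+1)+(e^w-1-w)$$
with $w=-p\bar\phi$. Since $e^w-1-w\le w^2e^{|w|}$, H\"older's inequality gives
\begin{equation}\label{eq:young}
pI\le H+p^2\,\|\bar\phi\|_{L^q}^2\,\big\|e^{p|\bar\phi|}\big\|_{L^{q/(q-2)}} .
\end{equation}
For small $p$ the last term is at most $Cp^2I\le pI/2$. This proves (c).

For (d) we take $p=1/\ep$ in \eqref{eq:young}. It remains to bound $\int e^{p'|\bar\phi|}d\mu$ for each $p'$ when $I\le1$. We use an envelope, as in \cite{dgl}. Let $\phi_0=\phi-\sup\phi$, so that $\int|\phi_0|\,d\mu_\phi=I+\sup\bar\phi\le C$. For $b\ge1$, let $\chi$ be the largest $\om$-psh function below $b\phi_0$. By \cite{be}, $\om_\chi^n$ is the restriction of $(\om+b\,dd^c\phi)^n$ to the set $\{\chi=b\phi_0\}$. On this set $0\le\om+b\,dd^c\phi\le b\,\om_\phi$. Therefore
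$$-\sup\chi\le\int|\chi|\,d\mu_\chi\le b^{n+1}\int|\phi_0|\,d\mu_\phi\le Cb^{n+1}.$$
By \eqref{eq:tian}, $\int e^{-\kappa b\phi_0}d\mu\le\int e^{-\kappa\chi}d\mu\le C_b$, as required.
\end{proof}

\section{Invariant deformations}\label{sec:def}

\begin{definition}
A \emph{$T$-invariant deformation} of $(X,\om)$ is a proper holomorphic submersion $\cX\to\cB$ with a holomorphic action of $T$ preserving each fibre, and an equivariant identification $X_{t_0}=X$, such that the parallel transport of $[\om]$ is a K\"ahler class on the nearby fibres. We choose invariant K\"ahler forms $\om_t$ in these classes, with $\om_t\to\om_{t_0}=\om$ smoothly as $t\to t_0$.

A \emph{smooth $T$-invariant test configuration} for $(X,[\om])$ is such a family over $\C$, with $t_0=1$ and with the class K\"ahler on all fibres, together with a $\C^*$-action that lifts the standard one and commutes with $T$. Its central fibre is a \emph{smooth extremal degeneration} if its class contains a $T$-invariant metric with $S^T=0$.
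\end{definition}

The forms $\om_t$ exist by the Kodaira--Spencer stability theorem and averaging. By the equivariant theorems of Ehresmann and Moser, $(X_t,\om_t)\cong(M,J_t,\om)$ with $J_t\in\cJ^T$ and $J_t\to J_{t_0}$. We shall prove Theorem \ref{thm:A} for all integrable $J$ in a neighbourhood of $J_{t_0}$ in $\cJ^T$. From now on we call the central structure $J_0$, so that $S^T(J_0)=0$.

Let $K$ be the identity component of the group of hamiltonian isometries of $(J_0,\om)$ commuting with $T$. Let $\fk$ be its Lie algebra, with the norm $|a|=\|h_a\|_{L^2}$, and let $G=K^\C=K\exp(i\fk)$. We quote the holomorphic Kuranishi slice. See \cite[Lemma 6.1]{cs} and \cite[\S3]{sz}, and for the invariant version \cite{rt} and \cite[\S4]{ct}, where it is denoted $\Phi_1$.

\begin{proposition}\label{prop:slice}
There are a finite dimensional unitary representation $V$ of $K$, a ball $B\subset V$ centred at $0$, and a $K$-equivariant holomorphic embedding $B\to\cJ^T$, $x\mapsto J_x$, sending $0$ to $J_0$, such that:
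\begin{itemize}
\item its tangent space at $0$ is orthogonal to the complexified hamiltonian orbit of $J_0$, so that $S^T(J_x)=O(|x|^2)$;
\item for every $\ep>0$ and every integrable $J\in\cJ^T$ close enough to $J_0$, the pair $((M,J),[\om])$ is $T$-equivariantly isomorphic to $((M,J_x),[\om])$ for some $|x|<\ep$.
\end{itemize}
\end{proposition}

Let $Z\subset B$ be the set where $J_x$ is integrable, and put $X_x=(M,J_x)$. The set $Z$ is closed, analytic and $K$-invariant. For $a\in\fk$ the function $s\mapsto|e^{isa}x|^2$ is convex. Hence, if $x$ and $e^{ia}x$ lie in a ball centred at $0$, so does the path between them. It follows that $U_x=\{g\in G:gx\in B\}$ retracts by deformation onto $K$. By analytic continuation, $U_x\cdot x\subset Z$ for $x\in Z$.

\subsection{A totally geodesic family}
The next lemma rests on the relation between holomorphic curves in $\cJ^T$ and geodesics, which is also used in \cite{cs}.

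\begin{lemma}\label{lem:orbit}
For $x\in Z$ and $g\in U_x$ there are $T$-equivariant biholomorphisms $f_{g,x}:X_x\to X_{gx}$, isotopic to the identity of $M$, such that $f_{k,x}=k$ for $k\in K$ and $f_{g'g,x}=f_{g',gx}\circ f_{g,x}$. Let $\psi_g\in\cH^T(X_x)$ be the potential of $f_{g,x}^*\om$. Then $s\mapsto\psi_{e^{isa}g}$ is a smooth geodesic, with velocity $f_{e^{isa}g,x}^*h_a$.
\end{lemma}

\begin{proof}
Give $U_x\times M$ the complex structure $i\oplus J_{gx}$. It is integrable because $g\mapsto J_{gx}$ is a holomorphic map to the integrable structures. The group $K$ acts holomorphically by $k(g,p)=(kg,kp)$. Its generating vector fields, together with their images under the complex structure, span an involutive holomorphic distribution complementary to the compact fibres of $U_x\times M\to U_x$. This is a flat connection. Its holonomy is trivial, since $U_x$ retracts onto $K$ and the $K$-orbits are horizontal. Let $f_{g,x}$ be the parallel transport from $1$ to $g$. The cocycle relation holds because right translation by $g$ identifies the connections over $U_{gx}$ and $U_x$.

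For the last assertion we may take $g=1$. Then $f_s=f_{e^{isa},x}$ is the flow of the vector field $J_{e^{isa}x}\,a$. Hence $\frac d{ds}f_s^*\om=dd^c(f_s^*h_a)$, and $\dot\psi=f_s^*h_a$. Differentiating again gives $\ddot\psi=\frac12|d\dot\psi|^2_{\om_\psi}$, which is the geodesic equation.
\end{proof}

Consequently $d_1(\psi_{ke^{ia}g},\psi_g)=\|h_a\|_{L^1}$.

Let $\lambda:\C^*\to G$ be a one-parameter subgroup with $\lambda(S^1)\subset K$, and suppose that $y=\lim_{z\to0}\lambda(z)x$ exists. Give $\{|z|<1\}\times M$ the complex structure $i\oplus J_{\lambda(z)x}$, and glue it to $\C^*\times X_x$ by the maps $f_{\lambda(z),x}$. Rotation of $\C^*$ extends as $(z,p)\mapsto(e^{i\theta}z,\lambda(e^{i\theta})p)$. As in \cite{sz,ct}, we obtain a smooth $T$-invariant test configuration $\cX_\lambda$ for $X_x$ with central fibre $X_y$.

\subsection{The Kempf--Ness function}
We now correct the K\"ahler forms and leave the holomorphic slice unchanged, as in \cite{or,st}.

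\begin{lemma}\label{lem:rho}
After shrinking $B$ and choosing the invariant hermitian norm of $V$ suitably, there are smooth $K$-equivariant families of $T$-invariant functions $u_x,R_x=O(|x|^2)$, and a smooth $K$-invariant function $\rho$ on $B$, with the following properties.
\begin{itemize}
\item[(a)] $\frac12|x|^2\le\rho(x)\le2|x|^2$, and $\rho-\frac12|x|^2$ is plurisubharmonic.
\item[(b)] For $x\in Z$, the form $\om_x=\om+dd^cu_x$ is K\"ahler on $X_x$, its reduced scalar curvature is $R_x$, and $\|R_x\|_\infty\le C\sup_{|a|\le1}|d\rho_x(iax)|$.
\item[(c)] For $x\in Z$ and $g\in U_x$, let $\phi_g\in\cH^T(X_x)$ be the potential of $f_{g,x}^*\om_{gx}$. Then $E^T(\phi_g)-\rho(gx)$ does not depend on $g$.
\end{itemize}
\end{lemma}

\begin{proof}
Write the pull-back of $\Omega$ to $B$ as $dd^c\rho_0$, with $\rho_0$ invariant under $K$. After subtracting an invariant pluriharmonic polynomial we have $\rho_0=|x|^2+O(|x|^3)$, and this defines the norm. By \eqref{eq:moment}, the functions $\nu_a(J_x)$ and $d\rho_0(iax)$ have the same differential. Both vanish at $0$, so they are equal. Lemma \ref{lem:orbit} now gives
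\begin{equation}\label{eq:rho0}
E^T(\psi_g)=\rho_0(gx)-\rho_0(x)\qquad(x\in Z,\ g\in U_x).
\end{equation}

For any $x\in B$ and any small invariant $u\in C^{4,1/2}$, the $J_x$-invariant part of $\om+dd^c_{J_x}u$ defines a riemannian metric. Let $s(x,u)$ be half its scalar curvature and $\mu_{x,u}$ its normalized volume. Put
$$R(x,u)=s(x,u)-\uS-h_\xi-du(J_x\xi).$$
For $x\in Z$ this is the reduced scalar curvature of $\om+dd^cu$ on $X_x$. We have $R(x,0)=O(|x|^2)$, because $s(x,0)$ differs from the hermitian scalar curvature by a term quadratic in the Nijenhuis tensor. Also $\partial_uR(0,0)=-\mathbb L$, whose kernel is $\cP=\R\oplus\{h_a:a\in\fk\}$.

The implicit function theorem gives a unique small $u_x\perp\cP$ with $R_x:=R(x,u_x)\in\cP$. It is equivariant, it is $O(|x|^2)$, and it is smooth on $B\times M$ by elliptic regularity. Set
$$\rho(x)=\rho_0(x)-\int_0^1\!\!\int u_x\,R(x,\tau u_x)\,d\mu_{x,\tau u_x}\,d\tau .$$
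Then $\rho-\rho_0=O(|x|^4)$, which gives (a). For $x\in Z$, the difference $\rho(x)-\rho_0(x)$ is the modified K-energy of $u_x$ on $X_x$. Thus (c) follows from \eqref{eq:rho0} and the cocycle property of $E^T$.

Finally, differentiating (c) gives
$$d\rho_x(iax)=-\int v_aR_x\,d\mu_{x,u_x},\qquad v_a=h_a+du_x(J_xa)+\partial_{iax}u=h_a+O(|a||x|^2).$$
Moreover $\int R_x\,d\mu_{x,u_x}=0$. For small $x$, the pairing of $\cP$ with $\R\oplus\{v_a\}$ is close to the $L^2$ product on $\cP$. Since $R_x\in\cP$, this proves (b).
\end{proof}

Fix $r>0$ such that $B$ contains the closed ball of radius $3r$. For $|x|\le r$ let
$$m(x)=\inf\{\rho(gx):g\in U_x\}.$$
The next lemma is a quantitative version of the Kempf--Ness theorem for plurisubharmonic functions; compare \cite{al}.

\begin{lemma}\label{lem:KN}
Let $|x|\le r$. The points of $\overline{Gx}\cap B$ where $\rho=m(x)$ form a single $K$-orbit $Kx_\infty$. The orbit $Gx_\infty$ is closed, and $|x_\infty|\le2|x|$. For $y\in Gx$ with $|y|\le r$,
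\begin{equation}\label{eq:KN}
\tfrac12\dist(y,Kx_\infty)^2\le\rho(y)-m(x)\le C_x\,|y-x_\infty|^2 .
\end{equation}
Moreover there are $a_\ep\in\fk$, $\ep>0$, such that $z_\ep=e^{ia_\ep}x$ satisfies $|z_\ep|\le2|x|$ and $|d\rho_{z_\ep}(ibz_\ep)|\le\ep|b|$ for all $b\in\fk$, while $\rho(z_\ep)\to m(x)$ and $\ep|a_\ep|\to0$ as $\ep\to0$.
\end{lemma}

\begin{proof}
Suppose that $z$ and $e^{ia}z$ lie in $B$. Write $z=\sum z_j$, where $iaz_j=\lambda_jz_j$ and the real numbers $\lambda_j$ are distinct. The function $\rho-\frac12|\cdot|^2$ is invariant and plurisubharmonic, hence convex along $s\mapsto e^{isa}z$. Since $e^{2\lambda}-1-2\lambda\ge(e^\lambda-1)^2$, we get
\begin{equation}\label{eq:key}
\rho(e^{ia}z)-\rho(z)-d\rho_z(iaz)\ge\tfrac12\sum_j(e^{2\lambda_j}-1-2\lambda_j)|z_j|^2\ge\tfrac12|e^{ia}z-z|^2 .
\end{equation}

Let $a_\ep$ minimize $\rho(e^{ia}x)+\ep|a|$. A minimizer exists, since $\rho(z)\le\rho(x)$ implies $|z|\le2|x|$. The minimum tends to $m(x)$, so $\rho(z_\ep)\to m(x)$ and $\ep|a_\ep|\to0$. The bound on $d\rho$ follows from minimality and the triangle inequality in the symmetric space $K\backslash G$.

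Minimality also gives $d\rho_{z_\ep}(-ia_\ep z_\ep)\ge0$. So \eqref{eq:key} yields $\rho(x)-\rho(z_\ep)\ge\frac12|x-z_\ep|^2$. A limit point $x_\infty$ of $z_\ep$ therefore satisfies
\begin{equation}\label{eq:xinf}
\rho(x_\infty)=m(x),\qquad\rho(x)-m(x)\ge\tfrac12|x-x_\infty|^2 .
\end{equation}

Let $z\in\overline{Gx}\cap B$ be any point with $\rho(z)=m(x)$. It minimizes $\rho$ on its orbit, so $d\rho_z(iaz)=0$ for all $a\in\fk$. By the Hilbert--Mumford criterion \cite{ke}, there is $a\in\fk$ such that $e^{isa}z$ converges, as $s\to+\infty$, to a point of the unique closed orbit in $\overline{Gx}$. The function $\rho(e^{isa}z)$ is convex and bounded for $s\ge0$, with zero initial derivative, so it is constant. By \eqref{eq:key}, $e^{isa}z=z$. Thus $z$ lies in the closed orbit. By \eqref{eq:key} again, all such points $z$ lie in one $K$-orbit. The left inequality in \eqref{eq:KN} is now \eqref{eq:xinf} applied to $y$.

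For the right inequality put $z=x_\infty$. By \eqref{eq:key}, the stabilizer $G_z$ is the complexification of $K_z$. Hence the complex linear form $\partial\rho_z$ is $G_z$-invariant. It vanishes on the tangent space of $Gz$, so it defines an invariant section of the conormal bundle of this closed orbit. As $G$ is reductive, the section lifts to an invariant polynomial $P$ that vanishes on $Gz$ and has $dP_z=\partial\rho_z$. Then $P$ vanishes on $Gx$, and $z$ is a critical point of $\rho-2\,\mathrm{Re}\,P$. Taylor's formula concludes the proof.
\end{proof}

\begin{proposition}\label{prop:inf}
Let $x\in Z$ and $|x|\le r$. Then $(X_{x_\infty},\om_{x_\infty})$ is a smooth extremal degeneration of $X_x$, and $E^T$ is bounded from below on $\cH^T(X_x)$. If $|gx|\le r$, then
\begin{equation}\label{eq:e}
E^T(\phi_g)-\inf E^T=\rho(gx)-m(x)=:e(g),\qquad\|S^T(\phi_g)\|_\infty\le C\,|gx|\,e(g)^{1/2},
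\end{equation}
where $C$ does not depend on $x$ or $g$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:rho}(b), $R$ vanishes on $Kx_\infty$. The Hilbert--Mumford criterion gives $\lambda$ with $\lambda(S^1)\subset K$ and $\lim_{z\to0}\lambda(z)x\in Gx_\infty$. The central fibre of $\cX_\lambda$ is then isomorphic to $X_{x_\infty}$.

Let $g_\ep=e^{ia_\ep}$. We have $\|S^T(\phi_{g_\ep})\|_\infty\le C\ep$ and $d_1(0,\phi_{g_\ep})\le|a_\ep|+C$. For every $\phi\in\cH^T$, inequality \eqref{eq:chen} gives
$$E^T(\phi)\ge E^T(\phi_{g_\ep})-C\ep\big(d_1(\phi,0)+|a_\ep|+C\big).$$
Let $\ep\to0$. With Lemma \ref{lem:rho}(c), this gives the lower bound and the equality in \eqref{eq:e}.

The differential of $y\mapsto R_y$ is $O(|y|)$, and $|x_\infty|\le2|gx|$. Hence $\|R_{gx}\|_\infty\le C|gx|\dist(gx,Kx_\infty)$, and \eqref{eq:KN} gives the last inequality.
\end{proof}

\section{Lower bounds and deformations}\label{sec:proof}

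For $x\in Z$ with $|x|\le r$, put
$$A_x=\{g\in G:|gx|\le r\},\qquad\cS_x=\{\psi_g:g\in A_x\}.$$
By Lemma \ref{lem:orbit}, the set $\cS_x$ has bounded geometry, and any two of its points are joined by a smooth geodesic contained in it. It is a copy of the closed convex subset $K\backslash A_x$ of $K\backslash G$. For $g\in A_x$, both $d_1(\psi_g,\phi_g)$ and $|E^T(\psi_g)-E^T(\phi_g)|$ are uniformly bounded. On $\cH^T(X_x)$ we define
$$\hE=E^T-\inf E^T,\qquad D(\phi)=\inf_{g\in A_x}\Big(\Ent(\mu_\phi|\mu_{\phi_g})+e(g)\Big).$$

\begin{theorem}\label{thm:main}
There are $r_0,C>0$ such that, for all $x\in Z$ with $|x|\le r_0$ and all $\phi\in\cH^T(X_x)$,
$$C^{-1}D(\phi)\le\hE(\phi)\le C\,D(\phi),\qquad d_1(\phi,\cS_x)\le C\big(\hE(\phi)+1\big).$$
\end{theorem}

For $g\in A_x$, the map $f_{g,x}$ identifies $(X_x,\om_{\phi_g})$ with a member of the compact family $\{(J_y,\om_y):y\in Z,\ |y|\le r\}$. We may therefore use Proposition \ref{prop:ent} with base point $\phi_g$, with constants independent of $x$ and $g$. We prove the theorem in three steps.

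\begin{lemma}\label{lem:local}
There is $\sigma\in(0,r/2)$ such that $|x|\le\sigma$ and $D(\phi)\le\sigma$ imply $\hE(\phi)\ge\sigma D(\phi)$.
\end{lemma}

\begin{proof}
Otherwise there are $x_j\to0$ in $Z$ and $\varphi_j\in\cH^T(X_{x_j})$ with
$$0<s_j:=D(\varphi_j)^{1/2}\to0,\qquad\hE(\varphi_j)=o(s_j^2).$$
Choose $g_j\in A_{x_j}$ with $\Ent(\mu_{\varphi_j}|\mu_{\phi_{g_j}})+e(g_j)\le2s_j^2$, and let $y_j=g_jx_j$. Since $\rho(y_j)\le\rho(x_j)+2s_j^2$, we have $y_j\to0$. By \eqref{eq:e}, $\|R_{y_j}\|_\infty=o(s_j)$.

We transport everything to $X_{y_j}$ and measure potentials from $\om_{y_j}$. Let $E_j$ and $S_j$ be the corresponding modified K-energy and reduced scalar curvature. The metric given by $\varphi_j$ becomes $\om_{y_j}+s_j\,dd^cw_j$, with $w_j$ of mean zero, and
$$E_j(s_jw_j)=\hE(\varphi_j)-e(g_j).$$
By Proposition \ref{prop:ent}(a),(c), we have $I(s_jw_j,0)=O(s_j^2)$ and $w_j$ is bounded in $W^{1,2}$. After passing to a subsequence, $w_j\to w$ in $L^q$.

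Suppose that invariant functions $v_j$ converge smoothly to $v$. Since $S_j(s_jv_j)=R(y_j,u_{y_j}+s_jv_j)$, we have
\begin{equation}\label{eq:exp}
S_j(s_jv_j)=-s_j\mathbb Lv+o(s_j)\ \text{ in }C^0,\qquad E_j(s_jv_j)=\tfrac12s_j^2\int v\,\mathbb Lv\,d\mu+o(s_j^2).
\end{equation}
Fix a smooth invariant $v$, and apply \eqref{eq:tangent} with $\phi=s_jw_j$ and $\psi=s_jv$. The quasi-triangle inequality gives $I(\phi,\psi)=O(s_j^2)$, so the last term of \eqref{eq:tangent} is $O(s_j^3)$. Dividing by $s_j^2$, we obtain
$$-\frac{e(g_j)}{s_j^2}\ge\int w\,\mathbb Lv\,d\mu-\frac12\int v\,\mathbb Lv\,d\mu+o(1).$$
The choice $v=0$ shows that $e(g_j)=o(s_j^2)$. Replacing $v$ by $\tau v$, with $\tau$ small of either sign, shows that $\int w\,\mathbb Lv\,d\mu=0$. As $w$ is invariant and has mean zero, $w=h_a$ for some $a\in\fk$.

Now move along the orbit. For large $j$, the element $g_j'=e^{is_ja}g_j$ lies in $A_{x_j}$. By Lemmas \ref{lem:orbit} and \ref{lem:rho}, the metric given by $\phi_{g'_j}$ has potential $s_jv_j$, where $v_j\to h_a$ smoothly. Since $\mathbb Lh_a=0$, \eqref{eq:exp} gives
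$$\|S^T(\phi_{g_j'})\|_\infty=o(s_j),\qquad e(g_j')=e(g_j)+E_j(s_jv_j)=o(s_j^2).$$
Let $H_j=\Ent(\mu_{\varphi_j}|\mu_{\phi_{g_j'}})$ and $I_j=I(\varphi_j,\phi_{g'_j})$. Then $I_j=O(s_j^2)$, and the relative potential $s_j(w_j-v_j)$ is $o(s_j)$ in $L^q$. Parts (b) and (d) of Proposition \ref{prop:ent}, with base point $\phi_{g_j'}$, give
$$H_j\le CI_j+o(s_j^2),\qquad CI_j\le\tfrac12H_j+o(s_j^2).$$
Hence $s_j^2=D(\varphi_j)\le H_j+e(g_j')=o(s_j^2)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:small}
There is $\eta_0>0$ such that $|x|\le\sigma$ and $\hE(\phi)<\eta_0$ imply $D(\phi)\le\sigma$.
\end{lemma}

\begin{proof}
Let $\eta\le\min(\sigma,1)$. Suppose that $\phi',\phi''\in\cH^T$ both have $\hE<\eta$, that $d_1(\phi',\phi'')\le\eta$, and that $D(\phi')\le\sigma$. By Lemma \ref{lem:local}, there is $g\in A_x$ with $\Ent(\mu_{\phi'}|\mu_{\phi_g})+e(g)<\eta/\sigma$. Proposition \ref{prop:ent}(a),(c) and the triangle inequality give $d_1(\phi'',\phi_g)\le C\eta^{1/2}$. By part (b),
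$$D(\phi'')\le\Ent(\mu_{\phi''}|\mu_{\phi_g})+e(g)\le\hE(\phi'')+C\,d_1(\phi'',\phi_g)\le C'\eta^{1/2}.$$
Choose $\eta=\eta_0$ so small that the right side is at most $\sigma$.

Now let $\hE(\phi)<\eta_0$. By Lemma \ref{lem:KN}, there is $g\in A_x$ with $e(g)<\eta_0$, and then $D(\phi_g)\le\sigma$. By convexity, $\hE<\eta_0$ on the geodesic from $\phi_g$ to $\phi$. Subdivide it and use the approximation in (F2). We obtain a finite chain in $\cH^T$ from $\phi_g$ to $\phi$, with steps of length at most $\eta_0$, on which $\hE<\eta_0$. The inequality $D\le\sigma$ propagates along the chain.
\end{proof}

\begin{lemma}\label{lem:large}
For $0<\eta\le\eta_0$, let $\cS^\eta=\{\phi_g:g\in A_x,\ e(g)<\eta/2\}$. There are $r_\eta\in(0,\sigma]$ and $C_\eta$ such that $d_1(\phi,\cS^\eta)\le C_\eta(\hE(\phi)+1)$ for all $\phi$, whenever $|x|\le r_\eta$.
\end{lemma}

\begin{proof}
The set $\mathcal N=\{y:|y|\le r,\ 0\in\overline{Gy}\}$ is cut out of the closed ball by the invariant polynomials without constant term, so it is compact. Hence there is a finite set $\Gamma\subset G$ such that each point of some neighbourhood of $\mathcal N$ is moved into $\{|y|<r,\ \rho(y)<\eta/2\}$ by an element of $\Gamma$. Invariant polynomials are constant on $Gx$. So this neighbourhood contains $A_x\cdot x$ when $|x|\le r_\eta$, for $r_\eta$ small enough.

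Thus every $\phi_g$, $g\in A_x$, is at uniformly bounded distance from $\cS^\eta$. By Lemma \ref{lem:small} and Proposition \ref{prop:ent}, there is $\Lambda$, independent of $x$, such that
\begin{equation}\label{eq:Lambda}
\hE(\chi)<\eta\quad\Longrightarrow\quad d_1(\chi,\cS^\eta)\le\Lambda .
\end{equation}
By (F2) this holds for all $\chi\in\cE^T$.

Let $\ell=d_1(\phi,\cS^\eta)$. We may assume that $\ell>\Lambda+2$. Choose $\chi_0\in\cS^\eta$ with $d_1(\phi,\chi_0)<\ell+1$. Let $\chi$ be the point at distance $\Lambda+2$ from $\chi_0$ on the geodesic from $\chi_0$ to $\phi$. Then $d_1(\chi,\cS^\eta)\ge\ell-d_1(\chi,\phi)>\Lambda$, so $\hE(\chi)\ge\eta$ by \eqref{eq:Lambda}. Since $0\le\hE(\chi_0)<\eta/2$, convexity gives $\hE(\phi)\ge\eta\ell/(2\Lambda+4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $r_0=r_{\eta_0}$. The bound on $d_1(\phi,\cS_x)$ follows from Lemma \ref{lem:large}.

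If $\hE(\phi)<\eta_0$, then $D(\phi)\le\hE(\phi)/\sigma$ by Lemmas \ref{lem:local} and \ref{lem:small}. If $\hE(\phi)\ge\eta_0$, then Proposition \ref{prop:ent}(b) and Lemma \ref{lem:large} give
$$D(\phi)\le\hE(\phi)+C\,d_1(\phi,\cS^{\eta_0})\le C'\hE(\phi).$$
Conversely, let $g\in A_x$ and $H=\Ent(\mu_\phi|\mu_{\phi_g})$. By Proposition \ref{prop:ent}(a)--(c) and \eqref{eq:e},
$$\hE(\phi)\le e(g)+CH+C\,e(g)^{1/2}H^{1/2}\le C'\big(H+e(g)\big).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $J\in\cJ^T$ be integrable and close to $J_0$. By Proposition \ref{prop:slice}, we may identify $(M,J)$ with $X_x$, where $x$ is as small as we wish. The reference form of $(M,J)$ becomes $\om_\chi$ for some $\chi\in\cH^T(X_x)$, and $\tau=\|S^T(\chi)\|_\infty$ tends to $0$ as $J\to J_0$.

(1) The lower bound is Proposition \ref{prop:inf}. With the normalization of the theorem, the infimum equals $-\hE(\chi)$. Fix $\eta\le\eta_0$. For $J$ near $J_0$, inequality \eqref{eq:chen} and Lemma \ref{lem:large} give
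$$\hE(\chi)\le\eta/2+\tau\,d_1(\chi,\cS^\eta)\le\eta/2+\tau C_\eta\big(\hE(\chi)+1\big).$$
So $\hE(\chi)\le\eta$ when $J$ is close enough to $J_0$, and the infimum tends to $0$.

Next take a $G^m_t$-invariant metric in the class. Let $\theta'$ and $\theta$ be the projections of its scalar curvature on the normalized Killing potentials of $G_t^m$ and of $T$. The function $\theta'$ is $T$-invariant. Its gradient flow generates a line in $\cH^T$ along which $E^T$ is affine. The slope is a nonzero multiple of $\int\theta'S^T=\|\theta'-\theta\|_{L^2}^2$. Since $E^T$ is bounded from below, $\theta'=\theta$. So the two extremal vector fields agree, and the two functionals agree on $G_t^m$-invariant metrics, up to the normalizing constant.

(2) Take $\cS_t=\cS_x$. The claims follow from Theorem \ref{thm:main}, \eqref{eq:e} and part (1).

(3) Take $(X_\infty,\om_\infty)=(X_{x_\infty},\om_{x_\infty})$ and $\cF_t=\{f_{g,x}^{-1}:g\in A_x\}$. Let $f=f_{g,x}^{-1}$, $y=gx$ and $\beta=|y-x_\infty|$. Then $f^*J_x=J_y$. Since the slice is a smooth embedding,
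$$C^{-1}\beta\le\|J_y-J_{x_\infty}\|_{C^k}\le C_k\beta .$$
Let $\nu=f^*\mu_\phi$, and let $\mu_y$ be the normalized volume of $\om_y$. Then $H:=\Ent(\nu|\mu_y)=\Ent(\mu_\phi|\mu_{\phi_g})$, and
$$\Ent(\nu|\mu_\infty)=H+\int\log\frac{d\mu_y}{d\mu_\infty}\,(d\nu-d\mu_y)+\Ent(\mu_y|\mu_\infty).$$
The last two terms are $O(\beta H^{1/2}+\beta^2)$ by Pinsker's inequality. Hence $\Delta_k(\phi)$ is uniformly comparable to $\inf_{g\in A_x}(H+\beta^2)$.

Multiplying $g$ on the left by an element of $K$ changes neither $\phi_g$ nor $e(g)$. So \eqref{eq:KN} gives $c_k\Delta_k\le D\le C_x\Delta_k$. Theorem \ref{thm:main} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Assume (i). The test configuration is a $T$-invariant deformation of its central fibre, and all its other fibres are isomorphic to $X$. So (ii) follows from Theorem \ref{thm:A}(2). Clearly (ii) implies (iii).

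Assume (iii). After passing to a subsequence, we have $J_j\to J'$ in $\cJ^T$, with $((M,J_j),[\om])\cong(X,[\om])$, and potentials $\varphi_j$ on $(M,J_j,\om)$ such that $I(\varphi_j,0)\le C$ and
$$\ep_j:=E_j(\varphi_j)-\inf E_j+1/j\longrightarrow0 .$$
Here $E_j$ is the modified K-energy of $(M,J_j,\om)$. Let $\chi_j$ minimize $E_j+\ep_jN$, as in (F3). Comparison with $\varphi_j$ gives $N(\chi_j)\le1+N(\varphi_j)\le C+1$. Comparison with $0$ gives $E_j(\chi_j)\le0$. By Proposition \ref{prop:ent}(a),(b), the entropy of $\chi_j$ is bounded.

By (F3), a subsequence of the forms $\om+dd^c_{J_j}\chi_j$ converges smoothly to a K\"ahler form $\om'\in[\om]$ on $(M,J')$ with $S^T=0$. By Moser's theorem, $(X,[\om])$ is represented by invariant $\om'$-compatible complex structures arbitrarily close to $J'$. Propositions \ref{prop:slice} and \ref{prop:inf}, applied at $(J',\om')$, give (i).
\end{proof}

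\section{Applications}\label{sec:app}

\subsection{Proof of Theorem \ref{thm:C}}
We may assume that $X=X_x$ with $|x|\le r_0$. Let $\mathfrak c\subset\fk$ be the cone of those $a$ for which $e^{isa}x$ converges as $s\to+\infty$. Equivalently, $|e^{isa}x|\le r$ for all $s\ge0$. For $a\in\mathfrak c$, the path $\gamma^a_s=\psi_{e^{isa}}$ is a smooth geodesic ray, and $E^T$ is bounded along it by \eqref{eq:rho0}.

Let $\gamma$ be a geodesic ray in $\cE^T$ along which $E^T$ is bounded. By (F2), the last inequality of Theorem \ref{thm:main} holds on $\cE^T$. So for each $\ell\ge1$ there is $a_\ell\in\fk$ with $e^{i\ell a_\ell}\in A_x$ and $d_1(\gamma_\ell,\psi_{e^{i\ell a_\ell}})\le C$. The $a_\ell$ are bounded, because $\ell\|h_{a_\ell}\|_{L^1}\le d_1(0,\gamma_\ell)+C$. For $0\le s\le\ell$ we have $e^{isa_\ell}\in A_x$, and convexity of $d_1$ gives
$$d_1(\gamma_s,\psi_{e^{isa_\ell}})\le d_1(\gamma_0,0)+Cs/\ell .$$
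A limit point $a$ of the $a_\ell$ therefore lies in $\mathfrak c$ and satisfies $d_1(\gamma_s,\gamma^a_s)\le d_1(\gamma_0,0)$ for all $s$. This proves (1). It also shows that $\gamma=\gamma^a$ if $\gamma_0=0$.

For (2), give $L$ a hermitian metric whose Chern form is $\om$. Its connection defines a holomorphic bundle $L_y$ on each $X_y$, and hamiltonian circle actions lift to $L$ preserving the connection. Suppose that $a\in\mathfrak c$ is integral, with $\lambda(e^{-s})=e^{isa}$. Then the pull-back of $L$ polarizes $\cX_\lambda$, and the pulled-back metric is smooth across the central fibre. So the geodesic ray of $\cX_\lambda$, parametrized by $s=-\log|z|$, is $\gamma^a$ up to a linear function of $s$.

Let $(\cX,\cL)$ be a normal ample $T$-equivariant test configuration, and let $\gamma$ be its geodesic ray from $0$. The slope of $E^T$ along $\gamma$ is the relative non-Archimedean Mabuchi functional \cite{li,bj}. With consistent normalizations, this is at most the relative Donaldson--Futaki invariant, with equality exactly when $\cX_0$ is reduced \cite{bhj}. Suppose that the invariant vanishes. The slope is nonnegative, so it is zero and $\cX_0$ is reduced. By convexity, $E^T$ is bounded along $\gamma$. Hence $\gamma_s=\gamma^a_s+cs$ for some $a\in\mathfrak c$ and $c\in\R$.

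We show that $a$ is integral. Let $k$ be large and divisible. A ray determines metrics $|\cdot|_s$ on $L^k$, and so a filtration of $H^0(X,L^k)$ by the numbers
$$o(\varsigma)=-\lim_{s\to\infty}s^{-1}\log\sup_X|\varsigma|_s .$$
The ray of a test configuration defines a locally bounded metric on its polarization. So, when the central fibre is reduced, $o(\varsigma)$ is the largest integer $j$ such that $z^{-j}$ times the invariant extension of $\varsigma$ is holomorphic. In other words, we recover the filtration of the test configuration. Up to sign, its jumps are the weights on the sections of the central fibre \cite{bhj}.

Let $T_a\subset K$ be the closure of $\exp(\R a)$, and let $y=\lim e^{isa}x$. No nontrivial character of $T_a$ has differential vanishing on $a$. So every rational $b\in\mathrm{Lie}(T_a)$ close to $a$ lies in $\mathfrak c$ and has the same limit $y$. The differences of the jumps of $\gamma^b$ are thus the differences of the weights of $b$ on $H^0(X_y,L_y^k)$. By Lemma \ref{lem:orbit}, $|\gamma_s^a-\gamma^b_s|\le s\|h_{a-b}\|_\infty$. Therefore the jumps of $\gamma^b$ converge to those of $\gamma^a$ as $b\to a$.

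The jumps of $\gamma$ are integers. It follows that the weights of $a$ on $H^0(X_y,L_y^k)$ differ by integers. Since $L_y^k$ is very ample, $\exp(2\pi a)$ acts trivially on $M$. So $a$ is integral, and it generates a one-parameter subgroup $\lambda$.

The filtrations of $\cX$ and $\cX_\lambda$ now agree up to a shift, and the Rees construction \cite{bhj} gives $\cX\cong\cX_\lambda$. Thus $\cX_0\cong X_y$ is smooth. Since $y\in\overline{Gx}$, the closed orbit in $\overline{Gy}$ is $Gx_\infty$. By Proposition \ref{prop:inf}, $X_y$ degenerates to $X_{x_\infty}$. \qed

\subsection{A uniform slope for extremal fibres}
The slope in the properness inequality does not deteriorate when extremal fibres approach non-extremal ones.

\begin{corollary}\label{cor:gap}
In the situation of Theorem \ref{thm:A}, there is $\delta>0$ such that every fibre $X_t$ near $X_{t_0}$ with an extremal metric in $[\om_t]$ satisfies
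$$E^T(\phi)\ge\delta\inf_fd_1(\om_\phi,f^*\om_t)-C_t .$$
Here $f$ runs over the identity component of the group of automorphisms of $X_t$ commuting with $T$.
\end{corollary}

\begin{proof}
Identify $X_t$ with $X_x$. After applying an automorphism, the extremal metric is invariant under some $G^m_t\supset T$. By Theorem \ref{thm:A}(1) it has $S^T=0$, so it minimizes $E^T$. By Theorem \ref{thm:main}, $D$ vanishes at this metric. Hence there are $g_j\in A_x$ with $e(g_j)\to0$ and $\phi_{g_j}$ bounded for $d_1$. The $g_j$ are then bounded in $G$, so $x_\infty\in Gx$ and $Gx$ is closed.

It follows that $A_x$ is compact modulo the identity component of the stabilizer $G_x$. That group acts on $X_x$ through the maps $f_{g,x}$. So $\cS_x$ lies at bounded distance from one of its orbits, and Theorem \ref{thm:A}(2) applies.
\end{proof}

\subsection{An example}
Let $X$ be the blow-up of $\C\P^1\times\C\P^1$ at its four toric fixed points, with the extremal polarization of \cite[\S6]{ct}. Let $T$ be the circle generated by the extremal vector field. By \cite{rt,ct}, we have $K=T\times S^1$, $V=\C^2$ and $Z=B$. The complexification of the second factor acts by $\zeta\cdot(x_1,x_2)=(\zeta^{-1}x_1,\zeta x_2)$.

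Suppose that $x=(0,x_2)$ is small and nonzero. These are the surfaces that were shown in \cite{ct} to have no extremal metric, although their modified K-energy is bounded from below. Here $x_\infty=0$ and $\cS_x$ is a flat half-plane. Parametrize it by $(s,\tau)\in[0,\infty)\times\R$, where $|gx|=re^{-s}$ and $\tau$ is the coordinate along $T^\C/T$. Theorem \ref{thm:main} reads
$$E^T(\phi)-\inf E^T\ \asymp\ \inf_{s\ge0,\ \tau\in\R}\Big(e^{-2s}+\Ent(\mu_\phi|\mu_{\phi_{s,\tau}})\Big).$$
By the proof of Theorem \ref{thm:C}, the normal equivariant test configurations with vanishing relative invariant correspond to the lattice points of a closed half-plane. Those on the boundary line are products, and all the others have central fibre $X$.

If instead $x_1x_2\ne0$, then $X_x$ is extremal and $\cS_x$ is a flat strip, of width comparable to $\log(1/|x_1x_2|)$. Hence
$$E^T(\phi)\ge\delta\inf_{f\in T^\C}d_1(\om_\phi,f^*\om)-C\log\frac1{|x_1x_2|},$$
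with $\delta$ and $C$ independent of $x$. The logarithm is optimal, since $E^T$ is uniformly bounded on the strip.

\begin{thebibliography}{99}

\bibitem{al} H. Azad and J.-J. Loeb, {\it Plurisubharmonic functions and the Kempf--Ness theorem}, Bull. London Math. Soc. {\bf 25} (1993).

\bibitem{be} R. Berman, {\it From Monge--Amp\`ere equations to envelopes and geodesic rays in the zero temperature limit}, Math. Z. {\bf 291} (2019).

\bibitem{bb} R. Berman and B. Berndtsson, {\it Convexity of the K-energy on the space of K\"ahler metrics and uniqueness of extremal metrics}, J. Amer. Math. Soc. {\bf 30} (2017).

\bibitem{bbegz} R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, {\it K\"ahler--Einstein metrics and the K\"ahler--Ricci flow on log Fano varieties}, J. Reine Angew. Math. {\bf 751} (2019).

\bibitem{bdl1} R. Berman, T. Darvas and C. H. Lu, {\it Convexity of the extended K-energy and the large time behavior of the weak Calabi flow}, Geom. Topol. {\bf 21} (2017).

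\bibitem{bdl2} R. Berman, T. Darvas and C. H. Lu, {\it Regularity of weak minimizers of the K-energy and applications to properness and K-stability}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 53} (2020).

\bibitem{bhj} S. Boucksom, T. Hisamoto and M. Jonsson, {\it Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann. Inst. Fourier {\bf 67} (2017).

\bibitem{bj} S. Boucksom and M. Jonsson, {\it On the Yau--Tian--Donaldson conjecture for weighted cscK metrics}, arXiv:2509.15016.

\bibitem{br} T. Br\"onnle, {\it Deformation constructions of extremal metrics}, PhD thesis, Imperial College London, 2011.

\bibitem{ch1} X. X. Chen, {\it The space of K\"ahler metrics}, J. Differential Geom. {\bf 56} (2000).

\bibitem{ch3} X. X. Chen, {\it Space of K\"ahler metrics III. On the lower bound of the Calabi energy and geodesic distance}, Invent. Math. {\bf 175} (2009).

\bibitem{ch4} X. X. Chen, {\it Space of K\"ahler metrics IV. On the lower bound of the K-energy}, arXiv:0809.4081.

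\bibitem{cc} X. X. Chen and J. Cheng, {\it On the constant scalar curvature K\"ahler metrics, I and II}, J. Amer. Math. Soc. {\bf 34} (2021).

\bibitem{cs} X. X. Chen and S. Sun, {\it Calabi flow, geodesic rays, and uniqueness of constant scalar curvature K\"ahler metrics}, Ann. of Math. {\bf 180} (2014).

\bibitem{ct} A. Clarke and C. Tipler, {\it Lower bounds on the modified K-energy and complex deformations}, arXiv:1302.0556.

\bibitem{da} T. Darvas, {\it The Mabuchi geometry of finite energy classes}, Adv. Math. {\bf 285} (2015).

\bibitem{dr} T. Darvas and Y. Rubinstein, {\it Tian's properness conjectures and Finsler geometry of the space of K\"ahler metrics}, J. Amer. Math. Soc. {\bf 30} (2017).

\bibitem{de} R. Dervan, {\it The constant scalar curvature K\"ahler condition is very general}, arXiv:2504.15195.

\bibitem{dn} R. Dervan and P. Naumann, {\it Moduli of polarised manifolds via canonical K\"ahler metrics}, arXiv:1810.02576.

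\bibitem{dgl} E. Di Nezza, V. Guedj and C. H. Lu, {\it Finite entropy vs finite energy}, Comment. Math. Helv. {\bf 96} (2021).

\bibitem{do} S. K. Donaldson, {\it Remarks on gauge theory, complex geometry and 4-manifold topology}, in Fields Medallists' Lectures, World Scientific, 1997.

\bibitem{fu} A. Fujiki, {\it Moduli space of polarized algebraic manifolds and K\"ahler metrics}, Sugaku Expositions {\bf 5} (1992).

\bibitem{fm} A. Futaki and T. Mabuchi, {\it Bilinear forms and extremal K\"ahler vector fields associated with K\"ahler classes}, Math. Ann. {\bf 301} (1995).

\bibitem{he} W. He, {\it On Calabi's extremal metric and properness}, Trans. Amer. Math. Soc. {\bf 372} (2019).

\bibitem{ke} G. Kempf, {\it Instability in invariant theory}, Ann. of Math. {\bf 108} (1978).

\bibitem{la} A. Lahdili, {\it Convexity of the weighted Mabuchi functional and the uniqueness of weighted extremal metrics}, Math. Res. Lett. {\bf 30} (2023).

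\bibitem{li} C. Li, {\it Geodesic rays and stability in the cscK problem}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 55} (2022).

\bibitem{lwx} C. Li, X. Wang and C. Xu, {\it Algebraicity of the metric tangent cones and equivariant K-stability}, J. Amer. Math. Soc. {\bf 34} (2021).

\bibitem{or} A. Ortu, {\it Moment maps and stability of holomorphic submersions}, arXiv:2407.03246.

\bibitem{rt} Y. Rollin and C. Tipler, {\it Deformations of extremal toric manifolds}, J. Geom. Anal. {\bf 24} (2014).

\bibitem{roth} J. Ross and R. Thomas, {\it An obstruction to the existence of constant scalar curvature K\"ahler metrics}, J. Differential Geom. {\bf 72} (2006).

\bibitem{st} L. M. Sektnan and C. Tipler, {\it Analytic K-semistability and local wall-crossing}, arXiv:2212.08383.

\bibitem{sz} G. Sz\'ekelyhidi, {\it The K\"ahler--Ricci flow and K-polystability}, Amer. J. Math. {\bf 132} (2010).

\bibitem{ti} G. Tian, {\it On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $c_1(M)>0$}, Invent. Math. {\bf 89} (1987).

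\bibitem{tz} G. Tian and K. Zhang, {\it On the geometry of K-semistable manifolds}, arXiv:2612.01921.

\bibitem{tf} C. T\o nnesen-Friedman, {\it Extremal K\"ahler metrics on minimal ruled surfaces}, J. Reine Angew. Math. {\bf 502} (1998).

\bibitem{to} V. Tosatti, {\it The K-energy on small deformations of constant scalar curvature K\"ahler manifolds}, in Advances in Geometric Analysis, Adv. Lect. Math. {\bf 21}, International Press, 2012.

\end{thebibliography}
\end{document}
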